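\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{q}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\pio}{\pi_0^{\A^1}}
\newcommand{\tG}{\widetilde G}

\begin{document}

\title{$R$-equivalence and $\A^1$-connectedness in arbitrary algebraic groups}
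\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every algebraic group $G$ over any field, the sheaf $\pio(G)$ is obtained from $G$ by taking $\A^1$-chain connected components twice. Two rational points of $G$ are $\A^1$-equivalent exactly when they are joined by a rational curve whose poles satisfy a local condition. This determines $\pio(G)$ in terms of $R$-equivalence for all reductive groups. For semisimple, simply connected group schemes over any noetherian base of finite dimension, we identify the stalks of $\pio(G)$ with the groups of $R$-equivalence classes over the residue fields.
\end{abstract}

\maketitle

\section{Introduction}

There are two natural ways to connect points of an algebraic group $G$ over a field $k$. Rational curves lead to Manin's \emph{$R$-equivalence}, and the homotopy theory of Morel and Voevodsky leads to the sheaf $\pio(G)$ of \emph{$\A^1$-connected components}. Balwe and Sawant \cite{BS15} proved that $G(F)/R \simeq \pio(G)(F)$ for field extensions $F/k$, when $k$ has characteristic $0$ and $G$ is anisotropic, semisimple, absolutely almost simple and simply connected. This was extended to all semisimple, simply connected groups over infinite perfect fields in \cite{BS17}, and over all fields by Balwe, Hogadi and Sawant \cite{BHS23}. The isotropic case rests on \cite{Gille} and \cite{AHW2, AHW3}.

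These results describe only sections over fields, and the isomorphism fails for groups that are not simply connected \cite{BS17}. Write $\sS$ for the functor of $\A^1$-chain connected components. For the anisotropic groups above, $\sS(G)$ differs from $\pio(G)$, while the iterate $\sS^2(G)$ has the correct sections over fields. Whether $\sS^2(G)$ and $\pio(G)$ agree as sheaves was left open in \cite[\S 2]{Sawant17}, even for these groups. We prove that they agree for every algebraic group, and we find the refinement of $R$-equivalence that computes $\A^1$-equivalence in general.

Let $x$ be a closed point of $\P^1_F$, with henselian local ring $O_x$ and fraction field $K_x$ of $O_x$. We call $x$ \emph{removable} for $h \in G(F(t))$ if, over $K_x$, the point $h$ is naively $\A^1$-homotopic to an element of $G(O_x)$. We call $h$ \emph{admissible} if it is defined at $0$ and $1$ and every closed point of $\A^1_F$ is removable for it.

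\begin{mainthm}
Let $G$ be a group scheme of finite type over a field $k$.
\begin{itemize}
\item[(a)] The sheaf $\sS^2(G)$ is $\A^1$-invariant, and the identity of $G$ induces an isomorphism of sheaves
\[
\sS^2(G) \xrightarrow{\simeq} \pio(G).
\]
\item[(b)] Let $F/k$ be a finitely generated separable field extension. Two elements of $G(F)$ have the same image in $\pio(G)(F)$ if and only if they are $h(0)$ and $h(1)$ for an admissible $h \in G(F(t))$.
\item[(c)] Suppose that $G$ is connected reductive, and let $\rho\colon \tG \to G$ be the simply connected cover of its derived group. If $A$ is the henselization of a local ring of a smooth $k$-scheme, then
\[
\pio(G)(A) = G(A)/\rho\big(R\tG(A)\big),
\]
where $R\tG(A)$ consists of the elements whose reduction is $R$-equivalent to $1$. The $\A^1$-equivalence and $R$-equivalence relations agree over all $F$ as in \textup{(b)} if and only if $G$ is semisimple and simply connected.
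\end{itemize}
\end{mainthm}

The field may be finite or imperfect, and (a) and (b) cover pseudo-reductive groups, wound unipotent groups and their extensions. For semisimple, simply connected groups every point is removable, so (b) recovers the theorems of \cite{BS15, BHS23}. The exponent $2$ is optimal by \cite{BS15}. For general spaces no bound on the number of iterations exists \cite{BRS}. For semisimple groups over fields, the formula in (c) can also be extracted from \cite{BHS23} and the fiber sequences of \cite[\S 4]{BS17}.

For simply connected groups we can replace the base field by a scheme, which may be singular or of mixed characteristic. Here $R$-equivalence over rings is that of Gille and Stavrova \cite{GS}.

\begin{thm}
\label{thm base}
Let $G$ be a semisimple, simply connected group scheme over a noetherian scheme $S$ of finite dimension. Then $\sS^2(G) \simeq \pio(G)$, and this sheaf is $\A^1$-invariant. If $A$ is the henselization of a local ring of a smooth $S$-scheme and $\kappa$ is its residue field, then
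\[
\pio(G)(A) \simeq G(A)/R \simeq G(\kappa)/R.
\]
\end{thm}

The second isomorphism is proved in \cite{GS} when $A$ is regular and contains a field, or when $G$ is suitably isotropic. For discrete valuation rings, compare \cite[Theorem 2.4]{Ces}.

The idea of deforming a rational curve in $G$ by gluing a torsor on $\P^1$ from its polar parts is due to Sawant \cite{Sawant26}, and draws on work on the Grothendieck--Serre conjecture such as \cite{FP}. He uses it, together with parabolic subgroups, to prove lifting and weak approximation for $R$-trivial elements of simply connected groups over infinite fields. We replace the parabolic subgroups by a Weil restriction, which works for every smooth connected affine group. Combined with the dilation trick from Quillen's patching theorem \cite{Quillen}, this shows that the end points of admissible curves are parametrized by sections of $\sS(G)$ over \emph{entire} affine spaces. Such sections can be approximated without creating new obstructions, and this is why the iteration stops.

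Section \ref{sec prelim} collects the facts we need about $\A^1$-connectedness. Section \ref{sec groups} constructs the parametrizations. Parts (a) and (b) of the Main Theorem are proved in Section \ref{sec proof}, and Theorem \ref{thm base} and part (c) in Section \ref{sec reductive}.

\section{Preliminaries on \texorpdfstring{$\A^1$}{A1}-connectedness}
\label{sec prelim}

Let $S$ be a noetherian scheme of finite dimension. Sheaves are Nisnevich sheaves on the category of smooth $S$-schemes of finite type. They are extended to essentially smooth schemes by taking colimits, so that their stalks are their values on henselizations of local rings. We write $[U,G]$ for morphisms in the $\A^1$-homotopy category \cite{MV}. Then $\pio(G)$ is the sheaf associated with $U \mapsto [U,G]$.

\begin{defn}
For a sheaf of groups $\sG$, put
\[
E_{\sG}(U) = \{\gamma(1) : \gamma \in \sG(\A^1_U),\ \gamma(0) = 1\}.
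\]
This is a normal subgroup of $\sG(U)$. The sheaf of \emph{$\A^1$-chain connected components} $\sS(\sG)$ is the sheaf associated with $U \mapsto \sG(U)/E_{\sG}(U)$, and $\sS^2(\sG) = \sS(\sS(\sG))$. For a group scheme $G$ we write $E(U)$ for $E_G(U)$. This makes sense for every $S$-scheme $U$.
\end{defn}

We use three standard facts. First, $G \to \pio(G)$ is an epimorphism of sheaves of groups \cite[\S 2, Corollary 3.22]{MV}, and a morphism from $G$ to an $\A^1$-invariant sheaf factors through both $\pio(G)$ and $\sS^2(G)$. Second, a sheaf $\sG$ is $\A^1$-invariant as soon as $\gamma(0)=\gamma(1)$ for all $U$ and all $\gamma \in \sG(\A^1_U)$, as one sees by considering $\gamma(st)$.

The third fact concerns gluing. An \emph{\'etale neighbourhood} of a closed subscheme $D \subset X$ is a separated \'etale morphism $W \to X$ of finite type with $W \times_X D \simeq D$. Sections of a sheaf over $X \setminus D$ and over $W$ which agree over $W \setminus D$ glue to a section over $X$. The same holds, without uniqueness, for classes in $[-,G]$, because a fibrant model of $G$ takes this square to a homotopy cartesian square.

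\begin{defn}
An \emph{admissible path} over $U$ is a morphism $h \colon \A^1_U \setminus D \to G$, where $D$ is closed and disjoint from the sections $0$ and $1$, for which there are an \'etale neighbourhood $W$ of $D$ and $u \in G(W)$ with $u^{-1}h \in E(W \setminus D)$.
\end{defn}

This is a special kind of ghost homotopy in the sense of \cite{BHS15}. The next lemma is essentially \cite[Lemma 2.4 and Remark 2.5]{BS15}.

\begin{lem}
\label{lem ghost}
An admissible path $h$ over an essentially smooth scheme $U$ extends to a section of $\sS(G)$ over $\A^1_U$. The elements $h(0)$ and $h(1)$ have the same image in $\sS^2(G)(U)$ and in $[U,G]$.
\end{lem}
\begin{proof}
Over $W \setminus D$, the morphisms $h$ and $u$ agree in $\sS(G)$ and in $[-,G]$. They therefore glue to elements of $\sS(G)(\A^1_U)$ and of $[\A^1_U,G] = [U,G]$.
\end{proof}

\begin{notation}
Let $\sN$ be the kernel of $G \to \sS^2(G)$. For a local ring $A$ over $S$, let $N(A) \subset G(A)$ be the subgroup generated by the elements $h(1)$, where $h$ is an admissible path over $A$ with $h(0)=1$. It is normal and contains $E(A)$.
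\end{notation}

Let $F$ be a field. A closed point $x \in \P^1_F$ is removable for $h \in G(F(t))$ exactly when $h \in G(O_x)E(K_x)$. As $O_x$ is a colimit of \'etale neighbourhoods of $x$, the admissible elements of the introduction are the admissible paths over $F$. Since $E(K_x)$ is normal, they form a group. Hence every element of $N(F)$ is $h(1)$ for a single admissible $h$ with $h(0)=1$. Admissibility is preserved by field extensions. If $\psi \in F(t)$ is nonconstant and $\psi(y)$ is removable for $h$, then $y$ is removable for $h \circ \psi$.

In the rest of this section, $S = \Spec k$.

\begin{lem}
\label{lem dilation}
Let $G$ be affine, let $X = \Spec \Lambda$ be smooth, and let $f \in \Lambda$ be a nonzerodivisor. Suppose that $\Gamma \in \sS(G)(X_f \times \A^n)$ lifts to a morphism $H \colon \Omega \to G$ on an open neighbourhood $\Omega$ of $X_f \times \{0\}$, with $H(x,0)=1$. Put $\theta_j(x,s) = (x,f(x)^js)$. For large $j$, the section $\theta_j^*\Gamma$ extends to some $\Gamma' \in \sS(G)(X \times \A^n)$. Moreover, $H \circ \theta_j$ extends to a lift of $\Gamma'$ on an open set containing $\theta_j^{-1}(\Omega)$ and $X \times \{0\}$, and this lift equals $1$ on $X \times \{0\}$.
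\end{lem}
\begin{proof}
Let $I = (s_1,\dots,s_n)$. Choose $P \in 1 + I\Lambda_f[s]$ with $\{P \neq 0\} \subset \Omega$, and finitely many generators $a_i$ of the algebra $k[G]$ which vanish at $1$. Then $a_i \circ H = Q_i/P^c$ with $Q_i \in I\Lambda_f[s]$. For large $j$ we have $P \circ \theta_j \in 1 + fI\Lambda[s]$ and $Q_i \circ \theta_j \in I\Lambda[s]$. Thus $H \circ \theta_j$ extends over $\Omega' = \{P \circ \theta_j \neq 0\} \subset X \times \A^n$, with value $1$ on $X \times \{0\}$. The open sets $\Omega'$ and $X_f \times \A^n$ cover $X \times \A^n$, and we glue this extension with $\theta_j^*\Gamma$.
\end{proof}

We also need Gabber's presentation lemma, in the following form.

\begin{thm}[Gabber, Hogadi--Kulkarni]
\label{thm gabber}
Let $Z$ be a principal divisor on a smooth affine $k$-scheme $X$, and let $x \in Z$. After replacing $X$ by an affine Nisnevich neighbourhood of $x$, there are a smooth affine $k$-scheme $V$, a monic polynomial $f \in \sO(V)[t]$ and an \'etale morphism $p \colon X \to \A^1_V$ with the following properties. The morphism $p$ is an \'etale neighbourhood of $D = \{f=0\}$, we have $p^{-1}(D) = Z$, and some section of $\A^1_V \to V$ is disjoint from $D$.
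\end{thm}
\begin{proof}
Apply \cite[Theorem 3.1.1]{CTHK}, or \cite[Theorem 1.1]{HK} if $k$ is finite, at a closed specialization of $x$. This gives everything except the section, since a Cartier divisor in $\A^1_V$ which is finite over $V$ is, locally on $V$, defined by a monic polynomial. After passing to a Nisnevich neighbourhood in $V$ and discarding components of $D$, we may assume that $x$ is the only point of $D$ in its fiber. After shrinking $V$, one of the sections $0$ and $1$ misses $D$.
\end{proof}

\section{Algebraic groups and admissible paths}
\label{sec groups}

We begin with the rigidity of the trivial torsor on the projective line.

\begin{lem}
\label{lem deformation}
Let $G$ be a smooth affine group scheme over a noetherian scheme $B$. Let $D \subset \P^1_B$ be a closed subscheme disjoint from the section $0$, let $W$ be an \'etale neighbourhood of $D$, and let $\epsilon \in G(W \setminus D)$. For a $B$-scheme $B'$, consider the pairs
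\[
(h,u) \in G(\P^1_{B'} \setminus D_{B'}) \times G(W_{B'}) \quad \text{with} \quad h = u\epsilon \text{ and } h(0)=1.
\]
The functor of such pairs is represented by an open subscheme of $B$.
\end{lem}
\begin{proof}
Gluing trivial left torsors by $\epsilon$ gives a $G$-torsor $\sE$ on $\P^1_B$, with a marked section over $0$. The pairs $(h,u)$ are the sections of $\sE$ over $\P^1_{B'}$ which extend the marked one. Since $\sE$ is affine of finite type over $\P^1_B$, they are represented by a $B$-scheme $\Sigma$ locally of finite type \cite[\S 4.c]{FGA}. As $G(\P^1_{B'}) = G(B')$, the morphism $\Sigma \to B$ is a monomorphism.

Let $B'$ be affine, and suppose that a section is given modulo an ideal $J$ of square zero. It trivializes $\sE$ modulo $J$. The obstruction to lifting it therefore lies in $H^1(\P^1_{B'}, \operatorname{Lie}(G) \otimes J \otimes \sO(-1)) = 0$. So $\Sigma \to B$ is a smooth monomorphism, hence an open immersion.
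\end{proof}

For the rest of this section, $G$ is a smooth connected affine group over $k$. To apply Lemma \ref{lem deformation}, we must get rid of the pole of an admissible path at infinity. This is the only place where the proofs of (a) and (b) use the structure of affine groups.

\begin{lem}
\label{lem cartan}
Let $L/k$ be a separably closed field, let $O$ be the henselization of $L[z]$ at $(z)$, and let $K$ be its fraction field. Every $h \in G(K)$ can be written as
\[
h = e\,c\,\nu(z)\,a,
\]
with $e \in E(K)$, $c \in G(O)$, $a \in G(L)$ and $\nu \colon \G_m \to G_L$ a cocharacter.
\end{lem}
\begin{proof}
Let $T$ be a maximal torus of $G_L$ and let $C$ be its centralizer. A general cocharacter of $T$ defines split unipotent subgroups $U^\pm$ such that $U^- \times C \times U^+ \to G_L$ is an open immersion \cite[2.1.8, 2.1.10]{CGP}. Since $G(L)$ is Zariski dense, some $ha^{-1}$ with $a \in G(L)$ lies in this open set. The $U^\pm$ are affine spaces, so $U^\pm(K) \subset E(K)$. Hence $h \in E(K)C(K)a$.

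The group $C/T$ is unipotent. Let $C_1 \subset C$ be the preimage of its maximal split subgroup, so that $Y = C/C_1$ is wound \cite[B.3.4]{CGP}. A wound group satisfies $Y(L(\!(z)\!)) = Y(L[\![z]\!])$ \cite[V.8]{Oesterle}, so $Y(K)=Y(O)$. As $C \to Y$ is smooth and $O$ is strictly henselian, we get $C(K) = C(O)C_1(K)$. Finally, $C_1$ is a torsor under the split torus $T$ over an affine space, so $C_1(K) \subset T(K)E(K)$. Every element of $T(K)$ lies in $T(O)\nu(z)$ for some $\nu$, and $E(K)$ is normal. The lemma follows.
\end{proof}

\begin{lem}
\label{lem infinity}
Let $F/k$ be an infinite field and let $g \in N(F)$. Then $g = h(1)$ for an admissible $h$ which satisfies $h(0)=1$ and is defined at $\infty$.
\end{lem}
\begin{proof}
Start with any admissible $h_0$ with $h_0(0)=1$ and $h_0(1)=g$. Apply Lemma \ref{lem cartan} at $\infty$ over a separable closure of $F$, with $z=1/t$. The resulting expression $h_0 = e\,c\,\nu(z)\,a$ is defined over $K_\infty \otimes_F L$ for some finite separable extension $L/F$. Choose a separable polynomial $q \in F[t]$ of degree at least $3$, with $q(0)q(1) \neq 0$, such that every residue field of $F[t]/(q)$ contains a copy of $L$. Put
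\[
\psi_1 = \frac{q(1)\,t}{q(t)}, \qquad \psi_2 = \frac{t(t-1)}{q(t)}, \qquad h = (h_0 \circ \psi_1)(h_0 \circ \psi_2)^{-1}.
\]
Both $\psi_i$ map $0$, $1$ and $\infty$ into $\{0,1\}$. So $h$ is defined at these points, and $h(0)=1$, $h(1)=g$. Every closed point which is not a zero of $q$ is removable for $h$.

Let $y$ be a zero of $q$. By Hensel's lemma $O_y$ is an $L$-algebra, and the $\psi_i$ induce $L$-homomorphisms $\iota_i \colon O_\infty \otimes_F L \to O_y$. Modulo $E(K_y)$ we have
\[
h \equiv \iota_1(c)\,\nu(1/\psi_1)\,a\,a^{-1}\,\nu(\psi_2)\,\iota_2(c)^{-1} = \iota_1(c)\,\nu(\psi_2/\psi_1)\,\iota_2(c)^{-1}.
\]
Since $\psi_2/\psi_1 = (t-1)/q(1)$ is a unit at $y$, this element lies in $G(O_y)$. So $y$ is removable as well.
\end{proof}

\begin{defn}
A \emph{chart} is a triple $(\Psi, M, \phi)$. Here $\Psi \in \sS(G)(\A^n_k)$ for some $n$, the set $M \subset \A^n_k$ is an open neighbourhood of $0$, and $\phi \colon M \to G$ is a morphism lifting $\Psi|_M$, with $\phi(0)=1$.
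\end{defn}

\begin{prop}
\label{prop chart}
Let $F/k$ be a separable field extension which is not algebraic, and let $g \in N(F)$. Then $g = \phi(m)$ for some chart $(\Psi,M,\phi)$ and some $m \in M(F)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem infinity}, there are a finite subscheme $Z \subset \A^1_F \setminus \{0,1\}$, an \'etale neighbourhood $W \to \A^1_F$ of $Z$, and
\[
h \in G(\P^1_F \setminus Z), \qquad u \in G(W), \qquad e(\lambda) \in G\big((W \setminus Z) \times \A^1\big),
\]
such that $h(0)=1$, $h(1)=g$, $e(0)=1$ and $h = u\,e(1)$. These data descend to a finitely generated subfield. We may therefore assume that $F$ is a finite separable extension, of degree $r$, of $F_0 = k(y_1,\dots,y_d)$ with $d \geq 1$.

Let $B \simeq \A^{2r}_{F_0}$ be the Weil restriction of $\A^2_F$ to $F_0$, and let $\tau,\ell$ be the two universal functions on $B \times_{F_0} \Spec F$. Put $W_B = W \times_{F_0} B$ and $Z_B = Z \times_{F_0} B$. The function $t+\tau$ defines a $B$-morphism
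\[
p \colon W_B \to \A^1_B.
\]
It is \'etale, being the composite of a base change of $W \to \A^1_F$, a translation and a finite \'etale projection.

Write $F \otimes_{F_0} F = F \times F'$, where the first factor is the diagonal. Define $b \in B(F)$ by
\[
\ell = (1,0), \qquad \tau = (0,\tau'),
\]
with $\tau' \in F'$ to be chosen. The fibers over $b$ are $W \sqcup W'$ and $Z \sqcup Z'$, and $p$ restricts to the original morphism on $W$. Over an algebraic closure of $F$, the map $p|_{Z'}$ is the disjoint union of $r-1$ closed immersions, translated by the $r-1$ coordinates of $\tau'$. Since $F$ is infinite, we can choose $\tau'$ so that these translates are disjoint from each other and from $Z \cup \{0,1\}$.

As $Z_B$ is finite over $B$, we may now replace $B$ by an open neighbourhood of $b$ over which $p|_{Z_B}$ is a closed immersion whose image $D$ misses the sections $0$ and $1$. The subscheme $Z_B$ is open and closed in $p^{-1}(D)$. Removing $p^{-1}(D) \setminus Z_B$ from $W_B$ gives an \'etale neighbourhood $W_1$ of $D$. Put $\epsilon = e(\ell)$. The homotopy $e(\lambda\ell)$ shows that $\epsilon \in E(W_1 \setminus D)$.

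The functor of Lemma \ref{lem deformation} has a point over $b$. Indeed, take $h$ on $\P^1_F \setminus D_b$. On the part of $(W_1)_b$ inside $W$, where $\epsilon = e(1)$, take $u$. On the part inside $W'$, where $\epsilon = 1$, take $h \circ p$; this is defined because that part does not meet $p^{-1}(Z)$. After shrinking $B$ around $b$ again, we obtain an admissible path $H$ over $B$ with $H(0)=1$, whose fiber over $b$ is $h$. By Lemma \ref{lem ghost}, it extends to a section $\Gamma$ of $\sS(G)$ over $\A^1_B$.

View $\A^{2r}_{F_0}$ as the generic fiber of $X = \A^{d+2r}_k \to \A^d_k$. Then $H$ and $\Gamma$ spread out over a principal open subset $X_f$ containing $b$, with $H$ defined near the sections $0$ and $1$. Lemma \ref{lem dilation} gives an integer $j$ and a chart $(\Psi,M,\phi)$ on $X \times \A^1$ such that $\phi(x,s) = H(x,f(x)^js)$ wherever the right side is defined. For $m = (b,f(b)^{-j})$ we get $\phi(m) = h(1) = g$.
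\end{proof}

\section{Proof of the main theorem}
\label{sec proof}

In the next two lemmas, $G$ is a smooth connected affine group over $k$.

\begin{lem}
\label{lem approximation}
Let $F/k$ be finitely generated and separable, and let $h \in G(F(t))$. Suppose that for every closed point $x \in \A^1_F$ we are given a factorization $h = u_xn_x$ with $u_x \in G(O_x)$ and $n_x \in N(K_x)$. Then $u_0(0)^{-1}u_1(1) \in N(F)$.
\end{lem}
\begin{proof}
Let $\Sigma \subset \A^1_F$ consist of $0$, $1$ and the points where $h$ is not defined. For $x \in \Sigma$, Proposition \ref{prop chart} gives a chart $(\Psi_x,M_x,\phi_x)$ and $m_x \in M_x(K_x)$ with $n_x = \phi_x(m_x)$. The ring $\sO(\A^1_F \setminus \Sigma)$ is dense in $\prod_{y \in \Sigma} K_y$ for the valuation topologies. So we can choose tuples $m'_x$ of regular functions on $\A^1_F \setminus \Sigma$ such that $m'_x$ is close to $m_x$ at $x$ and close to $0$ at the other points of $\Sigma$. In particular, $m'_x \in M_x(F(t))$. Put
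\[
h' = h \cdot \Big(\prod_{x \in \Sigma} \phi_x(m'_x)\Big)^{-1} \in G(F(t)),
\]
with the product taken in any fixed order.

At each $x \in \Sigma$, the element $h'$ is close to $hn_x^{-1} = u_x$. If the approximations are good enough, $h'$ is therefore defined at $x$, with value $u_x(x)$. Over $\A^1_F \setminus \Sigma$, the map $h$ is regular, and the class of $\phi_x(m'_x)$ in $\sS(G)(F(t))$ extends to the section $\Psi_x(m'_x)$. So every closed point outside $\Sigma$ is removable for $h'$. Thus $h'$ is admissible, and $h'(0)^{-1}h'(1) \in N(F)$.
\end{proof}

\begin{lem}
\label{lem generic}
Let $X$ be a smooth integral $k$-scheme, and let $g \in G(X)$ have its generic value in $N(k(X))$. Then $g$ is trivial in $\sS^2(G)(X)$ and in $\pio(G)(X)$.
\end{lem}
\begin{proof}
We may assume that $X$ is affine and, by Lemma \ref{lem ghost}, that $\dim X \geq 1$. By Proposition \ref{prop chart} and Lemma \ref{lem ghost}, there are a principal divisor $Z$, a chart $(\Psi,M,\phi)$ and a morphism $m \colon X \setminus Z \to M \subset \A^n_k$ such that $g = \phi(m)$ on $X \setminus Z$ and $g$ is trivial in $[X \setminus Z,G]$. The homotopy $\Psi(\lambda m)$ shows that $g$ is also trivial in $\sS^2(G)(X \setminus Z)$. It remains to treat a Nisnevich neighbourhood of a given point of $Z$. We may thus assume that we have $p \colon X \to \A^1_V$, $f$ and $D$ as in Theorem \ref{thm gabber}, and a section $\sigma$ disjoint from $D$.

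For $\pio(G)$ we use the usual argument (compare \cite{Choudhury}). The classes $g \in [X,G]$ and $1 \in [\A^1_V \setminus D,G]$ glue to an element of $[\A^1_V,G] = [V,G]$. This element is trivial along $\sigma$, so it is trivial, and hence so is $g$.

For $\sS^2(G)$, apply Lemma \ref{lem dilation} to the section $\Psi(m+s)\Psi(m)^{-1}$ over $X_f \times \A^n$ and its lift $\phi(m+s)\phi(m)^{-1}$. We obtain $j$ and $\Gamma' \in \sS(G)(X \times \A^n)$ with $\Gamma'(0)=1$ and
\[
\Gamma'(s) = \Psi(m+f^js)\Psi(m)^{-1} \quad \text{over } X_f \times \A^n.
\]
Since $\sO(\A^1_V)/(f^i) \simeq \sO(X)/(f^i)$ for all $i$, there is a morphism $m' \colon \A^1_V \setminus D \to \A^n_k$ with $m' \circ p = m + f^ja$ for some $a \in \sO(X)^n$. Put $g' = \Gamma'(a)g \in \sS(G)(X)$. The homotopy $\Gamma'(\lambda a)g$ shows that $g$ and $g'$ agree in $\sS^2(G)(X)$.

Over $X_f$ we have $g' = \Psi(m' \circ p)$. Hence $g'$ and $\Psi(m')$ glue to a section $\delta \in \sS(G)(\A^1_V)$ with $p^*\delta = g'$. This section is $\A^1$-homotopic to the pullback from $V$ of $\sigma^*\delta = \Psi(m' \circ \sigma)$, which is in turn $\A^1$-homotopic to $\Psi(0)=1$. So $g$ is trivial in $\sS^2(G)(X)$.
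\end{proof}

\begin{proof}[Proof of parts \textup{(a)} and \textup{(b)} of the Main Theorem]
It suffices to prove the following three assertions.
\begin{itemize}
\item[(i)] $\sN(F) = N(F)$ for every finitely generated separable $F/k$.
\item[(ii)] $\sN$ maps trivially to $\pio(G)$.
\item[(iii)] $\sS^2(G)$ is $\A^1$-invariant.
\end{itemize}
Indeed, (ii) gives a morphism $\sS^2(G) \to \pio(G)$ and (iii) gives its inverse. Part (b) then follows from (i).

\emph{The case of a smooth connected affine group.} Lemma \ref{lem ghost} gives $N(F) \subset \sN(F)$. Conversely, let $g \in \sN(F)$, and choose $\gamma \in \sS(G)(\A^1_F)$ joining $1$ to the class of $g$. Represent $\gamma$ by $h \in G(F(t))$ at the generic point and by $u_x \in G(O_x)$ at each closed point $x$. Then $u_x^{-1}h \in E(K_x) \subset N(K_x)$, so $u_0(0)^{-1}u_1(1) \in N(F)$ by Lemma \ref{lem approximation}. Since $u_0(0) \in E(F)$ and $u_1(1) \in gE(F)$, we get $g \in N(F)$. This proves (i), and (ii) follows from (i) and Lemma \ref{lem generic}.

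For (iii), let $U$ be smooth and integral with function field $F$, and let $\gamma \in \sS^2(G)(\A^1_U)$. Represent its restriction to $\A^1_F$ by $h$ and the $u_x$ as before. Now $u_x^{-1}h \in \sN(K_x)$. This group is contained in $N(K_x)$ by (i), since $K_x$ is a union of finite separable extensions of $F(t)$. By Lemma \ref{lem approximation}, the section $\gamma(0)^{-1}\gamma(1)$ is trivial at the generic point of $U$. It lifts Nisnevich locally to $G$, so it is trivial by (i) and Lemma \ref{lem generic}. This proves (iii).

\emph{The general case.} Let $G'$ be the kernel of a homomorphism from $G$ to a proper $k$-group scheme $P$. The sheaf $P$ is $\A^1$-invariant, because abelian varieties contain no rational curves. Hence a homotopy in $G$ starting at $1$ stays in $G'$, and so $\sS(G') = \ker(\sS(G) \to P)$. Repeating the argument gives $\sS^2(G') = \ker(\sS^2(G) \to P)$. In particular, $G$ and $G'$ have the same sheaf $\sN$, and (i) and (ii) pass from $G'$ to $G$. So does (iii), since $\gamma(0)^{-1}\gamma$ is a section of $\sS^2(G')$ for every $\gamma \in \sS^2(G)(\A^1_U)$.

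Every $G$ has an affine normal subgroup scheme with proper quotient \cite[Theorem 2]{Brion}, so we may assume that $G$ is affine. Its largest smooth closed subgroup has the same points on smooth schemes \cite[C.4.1]{CGP}, so we may assume that $G$ is smooth. Taking for $P$ the group of components reduces us to the first case.
\end{proof}

\section{Reductive groups and \texorpdfstring{$R$}{R}-equivalence}
\label{sec reductive}

\begin{defn}
For a group scheme $G$ over a local ring $A$, let $RG(A)$ consist of the elements $h(1)$, where $h$ is a morphism to $G$ from an open neighbourhood of the sections $0$ and $1$ in $\A^1_A$, with $h(0)=1$. This is a normal subgroup containing $N(A)$, and $G(A)/R = G(A)/RG(A)$.
\end{defn}

We quote the following consequence of Bruhat--Tits theory.

\begin{thm}
\label{thm BT}
Let $G$ be a semisimple, simply connected group scheme over a henselian discrete valuation ring $O$ with fraction field $K$. Let $U^\pm$ be the unipotent radicals of opposite parabolic subgroups which are minimal in the closed fiber. Then $G(K) = G(O) \cdot \langle U^+(K), U^-(K) \rangle$.
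\end{thm}
\begin{proof}
The group $G$ is a product of Weil restrictions, along finite \'etale extensions, of groups with absolutely almost simple fibers \cite[XXIV, 5.10]{SGA3}. For such a group, use \cite[Propositions A.2 and A.3]{CTH} if the closed fiber is anisotropic, and \cite[Fait 4.3 and Lemme 4.5]{Gille} otherwise.
\end{proof}

Thus, for a semisimple, simply connected group over a field $F$, every point is removable for every $h \in G(F(t))$. Consequently $N(F) = RG(F)$.

\begin{prop}
\label{prop henselian}
Let $G$ be a semisimple, simply connected group scheme over a noetherian henselian local ring $A$ with residue field $\kappa$. Then $N(A) = RG(A)$, and this group is the preimage of $RG(\kappa)$ in $G(A)$.
\end{prop}
\begin{proof}
We must show that the preimage of $RG(\kappa)$ lies in $N(A)$.

\emph{Step 1: norms.} Let $T \subset G$ be a maximal torus, split by a local finite \'etale Galois extension $A'/A$. We claim that the image of the norm $\Nm \colon T(A') \to T(A)$ lies in $N(A)$.

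The coroots generate the cocharacter lattice, and their values are products of root elements. Hence $T(Y) \subset E(Y)$ for every $A'$-scheme $Y$. In particular, we may assume that $A' \neq A$. Every unit of $A'$ is a product of units which each generate $A'$ as an $A$-algebra. This can be checked on residue fields. If $\kappa$ is infinite, two general factors suffice, and if $\kappa$ is finite, one uses a generator of the multiplicative group. So it is enough to treat $\Nm(\nu(b))$, where $\nu$ is a cocharacter of $T_{A'}$ and $b$ is a unit generating $A'$.

Put $\beta = (1-b)^{-1}$. It generates $A'$, and $\beta$ and $1-\beta$ are units. Its characteristic polynomial defines a divisor $D \simeq \Spec A'$ in $\A^1_A$ which misses $0$ and $1$. The morphism
\[
h(t) = \Nm\big(\nu(1-t/\beta)\big) \colon \A^1_A \setminus D \to T
\]
joins $1$ to $\Nm(\nu(b))$. Removing the other conjugates of $\beta$ from $\A^1_{A'}$ gives an \'etale neighbourhood $W$ of $D$, and $h \in T(W \setminus D) \subset E(W \setminus D)$. So $h$ is admissible, which proves the claim.

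\emph{Step 2: finite residue fields.} The norm is induced by a smooth surjection of tori whose kernel is a torus. If $\kappa$ is finite, Lang's theorem and Hensel's lemma show that $\Nm$ is surjective and that $G$ has a pair of opposite Borel subgroups. Let $T$ be their intersection and $U^\pm$ their unipotent radicals. The groups $T(A)$ and $U^\pm(A)$ generate $G(A)$ \cite[XXVI, 5.2]{SGA3}, so $N(A) = G(A)$. From now on, $\kappa$ is infinite.

\emph{Step 3: the kernel of reduction.} Fix a maximal torus $T$. By Hensel's lemma, every element of $T(A)$ reducing to $1$ is a norm. The reductions of norms are Zariski dense in $T_\kappa$, so there is a norm $t_0$ such that no root takes the value $1$ on its reduction $\bar t_0$. The morphism $G \times T \to G$, $(x,t_1) \mapsto xt_1x^{-1}$, is then smooth at $(1,\bar t_0)$. If $g \in G(A)$ reduces to $1$, Hensel's lemma gives $gt_0 = xt_1x^{-1}$ with $x \in G(A)$ and $t_1 \in T(A)$ reducing to $\bar t_0$. Both $t_0$ and $t_1$ are norms. Since $N(A)$ is normal, $g \in N(A)$.

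\emph{Step 4: lifting.} It remains to lift a given $\bar g \in RG(\kappa)$ to $N(A)$. We follow the method of \cite{Sawant26}. Choose $\bar h \in G(\kappa(t))$ with $\bar h(0)=1$ and $\bar h(1)=\bar g$. After a change of coordinate fixing $0$ and $1$, it is defined at $\infty$. Let $f \in A[t]$ be a monic polynomial whose reduction vanishes exactly at the poles of $\bar h$, and let $D = \{f=0\}$. Then $D$ misses $0$, $1$ and $\infty$. It is a disjoint union of henselian local schemes $D_x$, one for each pole $x$.

Let $\widetilde O_x$ be the henselization of $\A^1_A$ at $x$. It is a colimit of affine \'etale neighbourhoods of $D_x$ in which the preimage of $D$ is $D_x$, and $K_x$ is a quotient of $\widetilde O_x[1/f]$. Lift a pair of opposite minimal parabolic subgroups from $\kappa(x)$ to $\widetilde O_x$. Their unipotent radicals $U^\pm$ are affine spaces over $\widetilde O_x$ \cite[XXVI, 2.5]{SGA3}. By Theorem \ref{thm BT}, $\bar h = \bar u_x \bar\epsilon_x$, where $\bar u_x \in G(O_x)$ and $\bar\epsilon_x$ is a product of elements of $U^\pm(K_x)$. Lifting each factor, we lift $\bar\epsilon_x$ to $E(\widetilde O_x[1/f])$.

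A limit argument now gives an \'etale neighbourhood $W$ of $D$, an element $\epsilon \in E(W \setminus D)$ and $\bar u \in G(W_\kappa)$ with $\bar h = \bar u\,\epsilon_\kappa$. The open subscheme of $\Spec A$ given by Lemma \ref{lem deformation} contains the closed point, so it is all of $\Spec A$. Thus $\bar h$ lifts to an admissible path $h$ over $A$ with $h(0)=1$, and $h(1) \in N(A)$ lifts $\bar g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm base}]
Let $\sR \subset G$ be the subsheaf of sections whose value at every point $y$ lies in $RG(\kappa(y))$, and put $Q = G/\sR$. With $A$ as in the theorem, the stalk $\sR(A)$ is contained in the preimage of $RG(\kappa)$. It contains $RG(A)$, by spreading out. Proposition \ref{prop henselian} and Hensel's lemma therefore give
\[
\sR(A) = N(A), \qquad Q(A) = G(A)/R = G(\kappa)/R.
\]
By Lemma \ref{lem ghost}, $\sR$ maps trivially to $\sS^2(G)$ and to $\pio(G)$. So it suffices to show that $Q$ is $\A^1$-invariant.

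A section of $Q$ is determined by its values in the groups $G(\kappa(y))/R$, and these values are compatible with pullback. Let $\gamma \in Q(\A^1_U)$, let $y \in U$, and put $F = \kappa(y)$. Let $h \in G(F(t))$ represent the value of $\gamma$ at the generic point of the fiber $\A^1_F$. For a closed point $x \in \A^1_F$, a lift of $\gamma$ to $G$ on a Nisnevich neighbourhood of $x$ restricts to some $u_x \in G(O_x)$. Comparing values at the generic point of $\Spec O_x$ gives $u_x^{-1}h \in RG(K_x) = N(K_x)$. By Lemma \ref{lem approximation}, applied to $G_F$ over the base field $F$, the points $u_0(0)$ and $u_1(1)$ are $R$-equivalent. They represent the values of $\gamma(0)$ and $\gamma(1)$ at $y$. Hence $\gamma(0)=\gamma(1)$.
\end{proof}

\begin{proof}[Proof of part \textup{(c)} of the Main Theorem]
We first show that $N(F) \subset \rho(R\tG(F))$ for every field $F/k$. Let $h$ be admissible with $h(0)=1$. The torus $G/G_{\rm der}$ receives no nonconstant morphism from an affine line. So the image of $h$ in it has no poles on $\A^1_F$ and is trivial, and $h$ is an admissible path in $G_{\rm der}$.

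Let $\mu = \ker \rho$. For any field $L$ we have $H^1_{\rm fppf}(\A^1_L,\mu) = H^1_{\rm fppf}(L,\mu)$, as one sees by resolving $\mu$ by tori. Hence the connecting homomorphism $G_{\rm der}(K_x) \to H^1_{\rm fppf}(K_x,\mu)$ kills $E(K_x)$. It follows that the $\mu$-torsor $h^*\tG$ extends over each $O_x$, and so over $\A^1_F$. The extension is constant, and it is trivial at $0$. Therefore $h$ lifts, on its domain of definition, to a morphism $\tilde h$ into $\tG$ with $\tilde h(0)=1$. This gives $h(1) \in \rho(R\tG(F))$.

Now let $A$ be as in (c), with fraction field $K$. By Theorem \ref{thm base}, the kernel of $\tG(A) \to \pio(\tG)(A)$ is $R\tG(A)$, which is the group described in (c). Its image under $\rho$ is trivial in $\pio(G)(A)$. Conversely, let $g \in G(A)$ be trivial in $\pio(G)(A)$. By (b) and the above, $g = \rho(\tilde g)$ with $\tilde g \in R\tG(K)$. Since $\rho$ is finite and $A$ is normal, $\tilde g \in \tG(A)$. By Lemma \ref{lem generic} it is trivial in $\pio(\tG)(A)$, so $\tilde g \in R\tG(A)$. This proves the formula.

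If $\rho$ is an isomorphism, the two equivalence relations agree by the formula. Otherwise, let $L/k$ be a finite separable extension splitting a maximal torus $T$, and choose a cocharacter $\nu$ of $T_L$ outside the coroot lattice. Over $F = L(y)$, the element $\nu(y)$ is $R$-equivalent to $1$. A preimage in $\tG(F)$ would lie in the maximal torus $\rho^{-1}(T)$, and taking $y$-adic valuations would put $\nu$ in the coroot lattice. So $\nu(y)$ is not $\A^1$-equivalent to $1$.
\end{proof}

This finishes the proof of the Main Theorem. Our arguments concern only $\pio$, and we do not know whether the higher homotopy sheaves also stabilize after two steps.

\begin{q}
Let $G$ be a reductive group over a field, and let $Ex$ denote Nisnevich-local fibrant replacement. Is $(Ex \circ Sing_*)^2(G)$ always $\A^1$-local?
\end{q}

\end{document}
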